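\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[prop]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\Gal{\mathrm{Gal}}
\def\diag{\mathrm{diag}}

\title{Fields of Moduli of Del Pezzo Surfaces by Specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety need not have a model over its field of moduli. T.~Yang recently showed that, in characteristic $0$, smooth del Pezzo surfaces of degree at least $3$ always have one, and that this fails in degrees $1$ and $2$. We give a short proof that uses neither gerbes nor any classification of automorphism groups. In degrees $3$ and $4$ we deform the relevant form to one without automorphisms, for which the cocycle condition is automatic, and then specialize the cocycle. In degrees $1$ and $2$ we obtain explicit counterexamples from a single set of six points on the Riemann sphere.
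\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $0$ and an algebraic closure $K$ of $k$. Given a variety $X$ over $K$, the elements $\sigma\in\Gal(K/k)$ whose conjugate variety $X^\sigma$ is isomorphic to $X$ form an open subgroup. It equals $\Gal(K/k_X)$ for a finite extension $k_X$ of $k$, the \emph{field of moduli} of $X$. No smaller extension of $k$ can carry a model of $X$, and one asks whether this bound is attained.

\begin{prob}\label{prob}
Does $X$ have a model over $k_X$?
\end{prob}

The question goes back to Weil \cite{Wei56} and Matsusaka \cite{Mat58}. Earle \cite{Ear71} and Shimura \cite{Shi72} found curves for which the answer is negative. Sufficient conditions were given by D\`ebes and Emsalem \cite{DE99} for curves, and by Bresciani and Vistoli \cite{BV24b} in any dimension. For cubic surfaces, equations over the field of moduli have been constructed on open subsets of the moduli space; see \cite[Appendix]{EJ15} and \cite{BLSR}. Yang \cite{Yan26} settled Problem~\ref{prob} for del Pezzo surfaces of every degree, and the purpose of this paper is to give a simpler proof of that result.

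\begin{mainthm}[Yang]\label{thm:main}
Let $k$ and $K$ be as above.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $S$ is a smooth del Pezzo surface over $K$ with $K_S^2\geq3$, then $S$ has a model over $k_S$.
\item For $d=1$ and for $d=2$, some smooth complex del Pezzo surface of degree $d$ has field of moduli $\bR$ relative to $\bC/\bR$ and has no real model.
\end{enumerate}
\end{mainthm}

Most of the work in \cite{Yan26} concerns cubic surfaces. It goes through the twelve automorphism types in the classification of \cite{DD19}, using residue gerbes, Eckardt configurations and the neutral representations of \cite{BY26}. Degree $4$ is deduced there from a theorem of Marinatto \cite{Mar13} on finite subsets of $\bP^1$.

We treat both degrees by one argument with no cases. The surface is encoded by a form $f$, a quaternary cubic or a binary quintic. We move the invariants of $f$ along a general line defined over $k_S$. This deforms $f$ into a form $F$ over the field of Puiseux series which is still equivalent to its Galois conjugates, but has no automorphisms. The equivalences are then unique, so they form a cocycle. Setting the parameter equal to $0$ gives a cocycle for $f$, and Hilbert's Theorem~90 gives the model.

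Besides textbook material, we use two classical facts over algebraically closed fields: the description of the rings of invariants of these forms, and the absence of automorphisms of a general cubic surface. Both are stated in Section~\ref{sec:invariants}. The idea of specializing a model along an arc is not new. It is present in \cite{DE99}, and its general form is the valuative criterion for tame stacks of Bresciani and Vistoli \cite[Theorems~3.1 and~4.1]{BV24a}. Our observation is that the classical invariants supply a suitable arc through every point of these two moduli spaces, and that the specialization can then be done by hand with matrices.

For part (2), \cite{Yan26} quotes a plane quartic of Artebani and Quispe \cite{AQ12} and the automorphism group of a general del Pezzo surface of degree $1$. Our examples have the same shape as those of \cite{AQ12} and \cite{Yan26}, and like the curves of Earle and Shimura they are built on the antipodal map. We choose the equations so that one elementary lemma serves in both degrees and no automorphism group of a surface has to be determined.

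\section{Del Pezzo surfaces of degree at least five}

The standard models of del Pezzo surfaces used throughout the paper can be found in \cite[Chapter~8]{Dol12}. As in \cite{Yan26}, they settle the large degrees at once.

\begin{prop}\label{prop:five}
A smooth del Pezzo surface $S$ over $K$ with $K_S^2\geq5$ has a model over $\bQ$, and hence over $k_S$.
\end{prop}

\begin{proof}
The surface is $\bP^1\times\bP^1$ or the blow-up of $\bP^2$ in at most four points, no three collinear. Such points can be moved into the standard projective frame.
\end{proof}

\section{Invariants and specialization}

\subsection{Binary quintics and quaternary cubics}\label{sec:invariants}
Let $V$ be the affine space over $\bQ$ of forms of degree $e$ in $n$ variables, where
\[
(n,e)=(2,5)\quad\text{or}\quad(n,e)=(4,3).
\]
A form is \emph{smooth} if it defines a smooth hypersurface in $\bP^{n-1}$. In both cases $n$ divides $e+1$, and we let $\GL_n$ act on $V$ by
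\[
g\cdot f=(\det g)^{(e+1)/n}\,f\circ g^{-1}.
\]
A scalar matrix $\lambda$ then acts as multiplication by $\lambda$. Hence a projective transformation taking $\{f=0\}$ to $\{f'=0\}$ has exactly one lift $g\in\GL_n$ with $g\cdot f=f'$. We write $f\sim f'$ if such a $g$ exists.

The ring of $\SL_n$-invariants of $V$ has generators of degrees
\[
4,\ 8,\ 12,\ 18\quad(n=2),\qquad\qquad 8,\ 16,\ 24,\ 32,\ 40,\ 100\quad(n=4).
\]
In each list the square of the last generator is a polynomial in the others, and the others are algebraically independent. This goes back to Hermite for $n=2$ and to Clebsch and Salmon for $n=4$; see \cite[Chapter~10]{Dol03}, \cite{Bek82} and \cite[\S9.4.5]{Dol12}. Thus the invariants of degree divisible by $2n$ form a polynomial ring on $r=3$, respectively $r=5$, homogeneous generators $I_1,\dots,I_r$. As taking invariants commutes with field extension, we may choose them with rational coefficients. They define a dominant morphism over $\bQ$,
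\[
I=(I_1,\dots,I_r):V\to\bA^r,\qquad\text{and}\qquad \dim V-r=n^2-1.
\]

We need the following two properties, in which $L$ is any algebraically closed field of characteristic $0$.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} If $f,f'\in V(L)$ are smooth, then $I(f)\neq0$, and $f\sim f'$ if and only if $I(f')=I(\lambda f)$ for some $\lambda\in L^\times$.
\item\label{P2} There is a nonempty open subset $U\subset V$, independent of $L$, such that every form in $U(L)$ is smooth and has trivial stabilizer in $\GL_n(L)$.
\end{enumerate}
Property \ref{P1} holds because smooth forms are stable \cite[Chapter~4, \S\S1--2]{MFK94} and invariants separate stable orbits in $\bP(V)$. For $n=4$, property \ref{P2} says that a general cubic surface has no nontrivial projective automorphism \cite{MM64,Poo05}. For $n=2$ it is a dimension count. A nontrivial automorphism of $\bP^1$ permuting five points has finite order, so it is conjugate to $u\mapsto\zeta u$ with $\zeta\neq1$. A quintic whose zeros are permuted by the latter has no two consecutive nonzero coefficients. It therefore lies in one of finitely many coordinate subspaces of dimension at most $3$. These are stable under the diagonal torus, so their $\GL_2$-translates fill a set of dimension at most $3+2<\dim V$.

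\subsection{Forms over Puiseux series}
Let
\[
\Omega=\bigcup_{N\geq1}K((t^{1/N})),\qquad \cO=\bigcup_{N\geq1}K[[t^{1/N}]].
\]
The field $\Omega$ is algebraically closed \cite[Chapter~IV, \S2]{Ser79}, and $\cO$ is the ring of its $t$-adic valuation $v$. For a form or matrix $F$ over $\cO$, we write $F(0)$ for its reduction modulo the maximal ideal.

\begin{lemm}\label{lem:arc}
Let $f\in V(K)$ be smooth, with $I(f)\in k^r$. Then there is a smooth form $F\in V(\cO)$, with coefficients algebraic over $k(t)$ and with trivial stabilizer in $\GL_n(\Omega)$, such that
\[
F(0)=f\qquad\text{and}\qquad I(F)\in k[t]^r.
\]
\end{lemm}

\begin{proof}
Put $a=I(f)$. Since $I$ is dominant, $I(U)$ contains a nonempty open subset $W\subset\bA^r$. Choose a nonzero $b\in k^r$ with $a+b\in W(k)$, and let $\ell$ be the line $\{a+tb\}$, with coordinate $t$. In the variety of smooth forms over $K$, let $Z$ be an irreducible component of $I^{-1}(\ell)$ containing $f$. As $\ell$ is cut out by $r-1$ equations,
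\[
\dim Z\geq\dim V-r+1=n^2.
\]

The function $t$ on $Z$ vanishes at $f$, and we claim that it is not identically zero. Otherwise, by \ref{P1}, $Z$ lies in the orbit $\GL_n\cdot f$, which is irreducible of dimension at most $n^2$. Then $Z$ is dense in the orbit, so $I$ is constant on the orbit. This is impossible, since the orbit contains all nonzero multiples of $f$ and $I(f)\neq0$.

So there is an irreducible curve in $Z$ through $f$ on which $t$ is nonconstant. The completed local ring of its normalization at a point above $f$ is $K[[t^{1/N}]]$ for some $N$. This gives a smooth form $F\in V(\cO)$ with $F(0)=f$ and $I(F)=a+tb$. Its coefficients lie in the function field of the curve, so they are algebraic over $k(t)$.

Finally, $a+tb\in W(\Omega)$ because $\ell$ meets $W$. Hence $I(F)=I(F')$ for some $F'\in U(\Omega)$. By \ref{P1} we have $F\sim F'$, so $F$ has trivial stabilizer.
\end{proof}

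The next lemma is the well-known separatedness of the moduli of smooth hypersurfaces. We include the usual argument by elementary divisors; compare \cite{Kol97}.

\begin{lemm}\label{lem:integral}
Let $F,F'\in V(\cO)$ have smooth reductions. If $g\in\GL_n(\Omega)$ and $g\cdot F=F'$, then $g\in\GL_n(\cO)$.
\end{lemm}

\begin{proof}
Since $\cO$ is a valuation ring, $g=g_1Dg_2$ with $g_1,g_2\in\GL_n(\cO)$ and $D$ diagonal. Replacing $F$ by $g_2\cdot F$ and $F'$ by $g_1^{-1}\cdot F'$, we may assume that $g$ is diagonal. Then
\[
F'(x_1,\dots,x_n)=F(c_1x_1,\dots,c_nx_n),
\]
where $\diag(c_1,\dots,c_n)$ is a scalar multiple of $g^{-1}$. Let $\alpha=\min_iv(c_i)$ and $\beta=\max_iv(c_i)$, and choose $i$ with $v(c_i)=\alpha$. Some monomial $x_i^{e-1}x_j$, possibly with $j=i$, occurs in $F(0)$, for otherwise the $i$-th coordinate point would be singular. Its coefficient in $F'$ has valuation $(e-1)\alpha+v(c_j)$ and lies in $\cO$. Therefore
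\[
(e-1)\alpha+\beta\geq0.
\]
Exchanging $F$ and $F'$ gives $(e-1)\beta+\alpha\leq0$. Subtracting, we get $(e-2)(\alpha-\beta)\geq0$, so $\alpha=\beta$. Thus $g=\lambda g'$ with $\lambda\in\Omega^\times$ and $g'\in\GL_n(\cO)$. In the equation $F'=\lambda\,(g'\cdot F)$, both $F'$ and $g'\cdot F$ have nonzero reduction, so $\lambda$ is a unit.
\end{proof}

\subsection{Descent}
Put $\Gamma=\Gal(K/k)$. This group acts on $\Omega$ through the coefficients of the series, fixing every $t^{1/N}$. The action preserves $\cO$ and commutes with reduction.

\begin{prop}\label{prop:forms}
Let $f\in V(K)$ be smooth, and suppose that $\sigma(f)\sim f$ for all $\sigma\in\Gamma$. Then $f$ is equivalent to a form with coefficients in $k$.
\end{prop}

\begin{proof}
We first scale $f$ so that $I(f)\in k^r$. Let $J=\{j:I_j(f)\neq0\}$, and write the greatest common divisor of the degrees $d_j=\deg I_j$, $j\in J$, as $\delta=\sum_{j\in J}m_jd_j$ with $m_j\in\bZ$. The rational function $\mu=\prod_{j\in J}I_j^{m_j}$ is homogeneous of degree $\delta$, so after scaling we have $\mu(f)=1$. Given $\sigma\in\Gamma$, property \ref{P1} provides $\lambda\in K^\times$ with $\sigma(I_j(f))=\lambda^{d_j}I_j(f)$ for all $j$. Then $1=\sigma(\mu(f))=\lambda^\delta$, so $\lambda^{d_j}=1$ for $j\in J$. Hence $\sigma$ fixes $I(f)$, as required.

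Now take $F$ as in Lemma~\ref{lem:arc}. For $\sigma\in\Gamma$ we have $I(\sigma(F))=\sigma(I(F))=I(F)$. By \ref{P1} there is $g_\sigma\in\GL_n(\Omega)$ with
\[
g_\sigma\cdot\sigma(F)=F,
\]
and it is unique because $F$ has trivial stabilizer. Uniqueness forces $g_{\sigma\sigma'}=g_\sigma\,\sigma(g_{\sigma'})$. It also forces $g_\sigma=1$ on the subgroup of $\Gamma$ fixing $F$. This subgroup is closed, and it has finite index because the coefficients of $F$ are algebraic over $k(t)$, so it is open.

By Lemma~\ref{lem:integral}, each $g_\sigma$ lies in $\GL_n(\cO)$. The reductions $c_\sigma=g_\sigma(0)$ therefore form a continuous cocycle $\Gamma\to\GL_n(K)$ with $c_\sigma\cdot\sigma(f)=f$. By Hilbert's Theorem~90 for $\GL_n$ \cite[Chapter~X, \S1]{Ser79}, there is $p\in\GL_n(K)$ with $c_\sigma=p^{-1}\sigma(p)$ for all $\sigma$. Then
\[
\sigma(p\cdot f)=(p\,c_\sigma)\cdot\sigma(f)=p\cdot f,
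\]
so $p\cdot f$ has coefficients in $k$.
\end{proof}

\section{Del Pezzo surfaces of degree four}

The passage between a quartic del Pezzo surface and a binary quintic is classical, and is also the route taken in \cite[Section~4]{Yan26}.

\begin{prop}\label{prop:four}
A smooth del Pezzo surface $S$ of degree $4$ over $K$ has a model over $k_S$.
\end{prop}

\begin{proof}
We may assume $k=k_S$. In suitable coordinates the anticanonical model of $S$ is
\begin{equation}\label{eq:quadrics}
\sum_{i=0}^4x_i^2=\sum_{i=0}^4a_ix_i^2=0,
\end{equation}
with distinct $a_i\in K$. The discriminant of this pencil of quadrics is the smooth quintic $f=\prod_i(X-a_iY)$. The pencil is intrinsic to $S$, so $\sigma(f)\sim f$ for all $\sigma\in\Gamma$. By Proposition~\ref{prop:forms}, some M\"obius transformation $a\mapsto(\alpha a+\beta)/(\gamma a+\delta)$ takes $\{a_0,\dots,a_4\}$ to a $\Gamma$-stable subset of $\bP^1(K)$. Composing with an element of $\PGL_2(k)$, we arrange that this subset avoids $\infty$. Take $\sum(\gamma a_i+\delta)x_i^2$ and $\sum(\alpha a_i+\beta)x_i^2$ as a new basis of the pencil, and rescale the $x_i$. This presents $S$ in the form \eqref{eq:quadrics} with $\{a_0,\dots,a_4\}$ stable under $\Gamma$.

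The Vandermonde substitution $x_i=\sum_{j=0}^4a_i^jy_j$ is invertible. It turns \eqref{eq:quadrics} into two equations whose matrices have power sums of the $a_i$ as entries, and these lie in $k$.
\end{proof}

\section{Cubic surfaces}

\begin{prop}\label{prop:three}
A smooth del Pezzo surface $S$ of degree $3$ over $K$ has a model over $k_S$.
\end{prop}

\begin{proof}
We may assume $k=k_S$. The anticanonical model of $S$ is a smooth cubic surface $\{f=0\}\subset\bP^3_K$. An isomorphism $S^\sigma\simeq S$ respects anticanonical systems, so it is a projective transformation. Hence $\sigma(f)\sim f$ for all $\sigma\in\Gamma$, and Proposition~\ref{prop:forms} applies.
\end{proof}

\section{Del Pezzo surfaces of degrees one and two}

\subsection{Six points on the sphere}
Put $\alpha=1+i$, and consider the complex binary forms
\[
q=ixy,\qquad h=(x^2-y^2)(x-\alpha y)(\bar\alpha x+y).
\]
Direct substitution gives
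\begin{equation}\label{eq:symmetry}
q(-\bar y,\bar x)=\overline{q(x,y)},\qquad h(-\bar y,\bar x)=\overline{h(x,y)}.
\end{equation}
On the Riemann sphere with coordinate $u=x/y$, their zeros are six distinct points:
\[
Z(q)=\{0,\infty\},\qquad Z(h)=\{1,\,-1,\,\alpha,\,-1/\bar\alpha\}.
\]

\begin{lemm}\label{lem:six}
The only holomorphic or antiholomorphic automorphisms of the sphere preserving both $Z(q)$ and $Z(h)$ are the identity and the antipodal map $u\mapsto-1/\bar u$.
\end{lemm}

\begin{proof}
The antipodal map preserves both sets and exchanges $0$ and $\infty$. So it suffices to consider a map fixing $0$ and $\infty$, that is, $u\mapsto cu$ or $u\mapsto c\bar u$. As it permutes $Z(h)$, we have $|c|=1$. It then preserves $\{\pm1\}$, the points of $Z(h)$ of modulus $1$, so $c=\pm1$. It also fixes $\alpha$, the only point of $Z(h)$ of modulus greater than $1$. Since $\alpha\notin\{-\alpha,\bar\alpha,-\bar\alpha\}$, the map is the identity.
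\end{proof}

For $\varepsilon\in\bR$, define
\begin{align*}
S_2&:\quad w^2=z^4+\varepsilon qz^2+h&&\text{in }\bP_\bC(1,1,1,2),\\
S_1&:\quad w^2=z^3+\varepsilon q^2z+qh&&\text{in }\bP_\bC(1,1,2,3),
\end{align*}
with coordinates $(x,y,z,w)$. Both surfaces avoid the singular points of the ambient space. They are smooth for $\varepsilon=0$, because $h$ and $qh$ have no multiple zeros, and so they remain smooth for all small $\varepsilon$. Fix such an $\varepsilon\neq0$. By adjunction $S_d$ is a del Pezzo surface of degree $d$, with anticanonical bundle $\cO_{S_d}(1)$. By \eqref{eq:symmetry}, the antiholomorphic map
\[
\tau(x,y,z,w)=(-\bar y,\bar x,\bar z,\bar w)
\]
preserves $S_d$. Thus $S_d$ is isomorphic to its complex conjugate, and its field of moduli is $\bR$.

\subsection{Degree two}

\begin{prop}\label{prop:two}
The surface $S_2$ has no real model.
\end{prop}

\begin{proof}
The anticanonical map $S_2\to\bP^2$ is branched along the smooth quartic
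\[
C:\quad z^4+\varepsilon qz^2+h=0.
\]
Let $G$ be the group of holomorphic and antiholomorphic automorphisms of $\bP^2(\bC)$ preserving $C$. It is finite, as $C$ has genus $3$. The map $\tau$ induces an element of $G$ of order $4$, again written $\tau$, whose square is $\nu(x:y:z)=(x:y:-z)$.

We claim that the centralizer of $\nu$ in $G$ is $\langle\tau\rangle$. If $g\in G$ commutes with $\nu$, it preserves the fixed line $z=0$ and the isolated fixed point $(0:0:1)$ of $\nu$. So it acts separately on $(x,y)$ and on $z$. Comparing powers of $z$ in the equation of $C$, we see that it preserves $Z(q)$ and $Z(h)$. By Lemma~\ref{lem:six}, either $g$ or $\tau g$ is the identity on the line $z=0$, and hence has the form $\diag(1,1,\lambda)$. The terms $h$ and $\varepsilon qz^2$ then give $\lambda^2=1$, which proves the claim. In particular, $\nu$ is the only involution of $G$ commuting with $\nu$.

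A real model of $S_2$ would induce, through the anticanonical map, an antiholomorphic involution $\rho\in G$. The element $\rho\nu$ is antiholomorphic, so its order is even, say $2m$. Conjugation by either $\rho$ or $\nu$ inverts $\rho\nu$, so both commute with the involution $(\rho\nu)^m$. This involution must therefore be $\nu$. Hence $\rho$ commutes with $\nu$, and so $\rho=\nu$. This is a contradiction, since $\nu$ is holomorphic.
\end{proof}

\subsection{Degree one}

\begin{prop}\label{prop:one}
The surface $S_1$ has no real model.
\end{prop}

\begin{proof}
The anticanonical pencil of $S_1$ is parametrized by $u=x/y$. Its members are the Weierstrass cubics $w^2=z^3+Az+B$, where $A=\varepsilon q^2$ and $B=qh$ are evaluated at $(x,y)$. A member is cuspidal exactly when $A=B=0$, that is, when $u\in Z(q)$. It is smooth with $j$-invariant $1728$ exactly when $B=0\neq A$, that is, when $u\in Z(h)$.

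Suppose that $S_1$ has a real model. Complex conjugation then acts antiholomorphically on the pencil and preserves both of these classes of members. By Lemma~\ref{lem:six} it acts as the antipodal map, which has no fixed point. But the anticanonical sections of the model form a real vector space of dimension $2$, and any nonzero one defines a fixed member of the pencil.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:five}, \ref{prop:four} and~\ref{prop:three}. The surfaces $S_2$ and $S_1$ have field of moduli $\bR$, so part (2) follows from Propositions~\ref{prop:two} and~\ref{prop:one}.
\end{proof}

\end{document}
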